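\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{Global minimization of sums of two Rayleigh quotients\\ and eigenvalue backward errors of Rosenbrock systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu, Prajapati, Sharma, and Bora expressed the eigenvalue backward errors of a Rosenbrock system matrix as minima of a sum of two generalized Rayleigh quotients (SRQ2), and derived a necessary optimality condition in the form of a nonlinear eigenvalue problem with eigenvector dependency (NEPv). We give a condition that is necessary and sufficient for global optimality. For matrices of order $N$, it consists of $O(N^2)$ semidefiniteness tests, located by a Hermitian quadratic eigenvalue problem of order $N^2$. It needs no assumption of genericity, differentiability, or dimension. The resulting iteration determines the backward error with relative error at most $2^{-k}$ after $k$ steps, for all data. We then show that the quadratic size is optimal: the largest possible number of connected components of the set of global minimizers is $\Theta(N^2)$. The lower bound is realized by Rosenbrock systems for each of the seven perturbation patterns that lead to two quotients. For the same patterns, the NEPv can have $\Omega(N^2)$ solutions that are local but not global minimizers.
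\end{abstract}

\section{Introduction}
A \emph{Rosenbrock system matrix} \cite{Ros} is a matrix polynomial
\begin{equation}\label{eq:S}
S(z)=\begin{bmatrix}A-zI_r&B\\ C&P(z)\end{bmatrix},
\qquad P(z)=\sum_{j=0}^d z^jA_j,
\end{equation}
with $A\in\C^{r,r}$, $B\in\C^{r,n}$, $C\in\C^{n,r}$, and $A_j\in\C^{n,n}$. Its eigenvalues, the roots of $\det S(z)$, are the invariant zeros of the underlying linear system. They also arise in the linearization of rational eigenvalue problems. The backward error of an approximate eigenvalue $\lambda$ is the size of the smallest change of prescribed blocks that makes $\lambda$ exact.

Lu, Prajapati, Sharma, and Bora \cite{LPSB} showed that, in the Frobenius norm, the squared backward error has the form
\begin{equation}\label{eq:srq}
f_\star=\min_{x\in\C^N,\ \|x\|=1}f(x),\qquad
f(x):=\frac{x^*G_1x}{x^*D_1x}+\frac{x^*G_2x}{x^*D_2x},
\end{equation}
with positive semidefinite matrices of order $N=r+n$. They recast this \emph{SRQ2 minimization} over a joint numerical range (JNR). For $N\ge3$ they proved that a differentiable local minimizer over the JNR satisfies an NEPv \cite[Thm.~3.2]{LPSB}. This condition is only necessary, and they check global optimality from plots. Their approach has since been applied to stability radii \cite{BMPS}. Backward errors in the spectral norm lead to a different problem and are studied in \cite{PS}.

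For real data and definite denominators, the problem goes back to Zhang \cite{Z13,Z14}, who found the NEPv condition for global optimizers. A numerical example of an NEPv solution that is not global is given in \cite{FV}. Nguyen, Sheu, and Xia \cite{NSX} reduced the problem to a search in one variable, with a semidefinite program at each point. Wang, Wang, and Xia \cite{WWX} reach accuracy $\varepsilon$ with $O(1/\varepsilon)$ such programs. Wang and Xia \cite{WX} gave a method whose cost, for fixed accuracy, is linear in the number of nonzero entries. These methods certify optimality up to a tolerance. An exact decision in polynomial time can be extracted from the general symbolic algorithm of Grigoriev and Pasechnik \cite{GP} for a fixed number of quadratic forms, and we do not claim this consequence as new. To our knowledge, no eigenvalue characterization of global optimality has been available, and the possible number of minimizers has not been determined.

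\subsection{Contribution and outline of the paper}
We obtain three results.
\begin{enumerate}[(i)]
\item A vector is a global minimizer of \eqref{eq:srq} if and only if it passes an explicit finite test (Theorem~\ref{thm:global}). The NEPv condition is a test of the same kind, made at a single point.
\item Repeating the test gives numbers $c_k$ with $(1-2^{-k})c_k\le f_\star\le c_k$ (Theorem~\ref{thm:iter}). The rate does not depend on the data or on $N$.
\item The set of global minimizers has at most $2N^2+3N+2$ connected components (Theorem~\ref{thm:upper}). For each of the seven patterns, a Rosenbrock system with $r=n$ can have $N^2/32-O(N)$ components, or as many local minimizers with distinct values (Theorem~\ref{thm:lower}).
\end{enumerate}
We also show that every differentiable local minimizer of \eqref{eq:srq} satisfies the NEPv, and we find the exact worst-case error of an NEPv solution under full perturbation (Theorem~\ref{thm:local}).

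Section~\ref{sec:be} recalls the backward errors. Section~\ref{sec:srq} contains the optimality conditions, the iteration, and the upper bound. Section~\ref{sec:many} constructs systems with many minimizers, and Section~\ref{sec:end} lists what remains open.

\subsection{Notations}
We write $\|\cdot\|$ for the $2$-norm, $\|\cdot\|_F$ for the Frobenius norm, and $\bbS^N$ for the unit sphere of $\C^N$. The relations $\succeq$ and $\succ$ refer to the semidefinite order. The smallest eigenvalue of a Hermitian matrix $G$ is $\lambda_{\min}(G)$, and that of a pencil $G-\mu D$ with $D\succ0$ is $\lambda_{\min}(G,D)$. As in \cite{LPSB}, we set $0/0=0$ and $a/0=\infty$ for $a>0$.

An \emph{eigenvalue} of a square matrix polynomial is a point where its rank is smaller than its maximal rank. The polynomial may be singular. Since each eigenvalue is a root of a nonzero minor, there are at most (degree)$\times$(order) of them. Theorem numbers from \cite{LPSB} refer to the arXiv version.

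\section{Backward Errors of Rosenbrock Systems}\label{sec:be}
Let $\Pi\subset\{A,B,C,P\}$ name the blocks that may be perturbed. A perturbation $\Delta S(z)$ of these blocks is measured by
\[
\Big(\|\Delta A\|_F^2+\|\Delta B\|_F^2+\|\Delta C\|_F^2+\sum_{j=0}^d\|\Delta A_j\|_F^2\Big)^{1/2}.
\]
The backward error $\eta(\lambda;\Pi)$ is the least value of this norm subject to $\det(S(\lambda)-\Delta S(\lambda))=0$. With $\mathbf 1_\Pi$ the indicator function of $\Pi$, put
\[
W=[w_{ij}]:=\begin{bmatrix}\mathbf 1_\Pi(A)&\mathbf 1_\Pi(B)\\ \mathbf 1_\Pi(C)&\gamma\,\mathbf 1_\Pi(P)\end{bmatrix},
\qquad \gamma:=\sum_{j=0}^d|\lambda|^{2j}.
\]
The next lemma restates the formulas of \cite[\S2]{LPSB} in one form.

\begin{lemma}\label{lem:be}
Let $S_1\in\C^{r,r+n}$ and $S_2\in\C^{n,r+n}$ be the block rows of $S(\lambda)$. Then $\eta(\lambda;\Pi)^2$ equals the minimum $f_\star$ in \eqref{eq:srq} with
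\begin{equation}\label{eq:GD}
G_i=S_i^*S_i,\qquad D_i=\diag(w_{i1}I_r,\,w_{i2}I_n),\qquad i=1,2.
\end{equation}
\end{lemma}

\begin{proof}
Fix the null vector $x=(x_1,x_2)$. The perturbed coefficients in block row $i$, placed side by side, must map a vector of squared norm $x^*D_ix$ to $S_ix$. For instance, under full perturbation the vector for $i=2$ is $(x_1,x_2,\lambda x_2,\dots,\lambda^dx_2)$. The least squared Frobenius norm of a matrix mapping $v$ to $b$ is $\|b\|^2/\|v\|^2$. Add the two rows and minimize over $x$.
\end{proof}

If $\det W=0$, then $D_1$ and $D_2$ are linearly dependent and \eqref{eq:srq} reduces to a Hermitian eigenvalue problem. We have $\det W\ne0$ exactly for the seven patterns
\begin{equation}\label{eq:seven}
AP,\quad BC,\quad ABC,\quad ABP,\quad ACP,\quad BCP,\quad ABCP\ \ (\text{the last with }\gamma>1).
\end{equation}
For these, $D_1$ and $D_2$ are nonzero and $D_1+D_2\succ0$. All results of the next section therefore apply with $f_\star=\eta(\lambda;\Pi)^2$.

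\section{Global Minimization of Sum of Two Rayleigh Quotients}\label{sec:srq}
In this section $N\ge1$, and $G_1,G_2,D_1,D_2\in\C^{N,N}$ are any positive semidefinite matrices with
\begin{equation}\label{eq:ass}
D_1\ne0,\qquad D_2\ne0,\qquad D_1+D_2\succ0.
\end{equation}
The SRQ2 problem of \cite{LPSB} has $D_i=\alpha_iI+\beta_iA_3$ for a Hermitian matrix $A_3$. If \eqref{eq:ass} fails there, then $D_1$ and $D_2$ are linearly dependent, so nothing of interest is excluded.

Write $\rho_i(x)=x^*G_ix/x^*D_ix$. The function $f=\rho_1+\rho_2$ is lower semicontinuous, so $f_\star$ is attained, and it is finite. We call $x$ \emph{regular} if both denominators are positive. Let $f_0$ be the minimum of $f$ over the other unit vectors, with $f_0=\infty$ if there are none. It is found as in \cite[Thm.~3.3]{LPSB}: if the columns of $U_i$ form a basis of $\ker(G_i+D_i)$, then
\[
f_0=\min\big\{\lambda_{\min}(U_1^*G_2U_1,\,U_1^*D_2U_1),\ \lambda_{\min}(U_2^*G_1U_2,\,U_2^*D_1U_2)\big\},
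\]
where a term is $\infty$ if the kernel is trivial.

\subsection{Local Optimality and the NEPv}
For regular $x$ let
\[
H(x):=\sum_{i=1,2}\frac{G_i-\rho_i(x)D_i}{x^*D_ix}.
\]
This differs from the matrix in \cite[Thm.~3.2]{LPSB} by a multiple of $I$. The NEPv asks that $x$ be an eigenvector for the smallest eigenvalue of $H(x)$. Since $x^*H(x)x=0$, \emph{$x$ solves the NEPv if and only if $H(x)\succeq0$.}

\begin{theorem}\label{thm:local}
Let $x\in\bbS^N$ be regular.
\begin{enumerate}[(a)]
\item If $x$ is a local minimizer of $f$ on $\bbS^N$, then $x$ solves the NEPv.
\item If $0\prec D_1\preceq D_2\preceq\gamma D_1$ and $x$ solves the NEPv, then $f(x)\le\gamma f_\star$. The factor $\gamma$ cannot be lowered, even for strict local minimizers (up to phase) of Rosenbrock problems with full perturbation.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $E_i=G_i-\rho_i(x)D_i$. Then $x^*E_ix=0$, and $f(z)-f(x)=\sum_i z^*E_iz/z^*D_iz$ for regular $z$.

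For item (a), the first-order condition is $H(x)x=0$. Given $h\in\C^N$, multiply it by a unimodular scalar so that $\re h^*E_1x=0$. Then also $\re h^*E_2x=0$, because $H(x)x=0$. For real $t\to0$ we get
\[
f(x+th)-f(x)=t^2\,h^*H(x)h+O(|t|^3),
\]
so $h^*H(x)h\ge0$.

For item (b), let $z\neq0$ and $b_i=z^*D_iz/x^*D_ix$, so that $b_1/b_2\in[1/\gamma,\gamma]$. The inequality $z^*H(x)z\ge0$ reads
\[
b_1\rho_1(z)+b_2\rho_2(z)\ge b_1\rho_1(x)+b_2\rho_2(x).
\]
Hence $\max_ib_i\cdot f(z)\ge\min_ib_i\cdot f(x)$, which gives the bound.

For sharpness take $r=n=1$ and $S(\lambda)=\diag(\alpha,\gamma)$ with $1<\alpha^2<\gamma$. On the sphere, with $t=|x_2|^2$,
\[
f=\alpha^2(1-t)+\frac{\gamma^2t}{1+(\gamma-1)t}.
\]
This function of $t$ is concave, so $f_\star=\alpha^2$. At $t=1$ it has value $\gamma$ and derivative $1-\alpha^2<0$. So $t=1$ is a strict local minimizer, and it solves the NEPv by (a). Let $\alpha\to1$.
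\end{proof}

\begin{remark}
Item (a) removes two hypotheses of \cite[Thm.~3.2]{LPSB}, namely $N\ge3$ and local minimality over the JNR. The choice of phase is essential. In particular, the vector in \cite[Example~1]{LPSB} that violates the NEPv can be a local minimizer only among real vectors.
\end{remark}

\subsection{A Necessary and Sufficient Condition}
Fix a level $c>0$. For each way of splitting $c$ as $u+(c-u)$, define
\begin{equation}\label{eq:K}
K_1(u):=G_1-uD_1,\qquad K_2(u):=G_2-(c-u)D_2,\qquad J(u):=K_2(u)-K_1(u).
\end{equation}
With our convention for $0/0$, we have for $u\in[0,c]$
\begin{equation}\label{eq:equiv}
\rho_1(x)\le u\iff x^*K_1(u)x\le0,\qquad
\rho_2(x)\le c-u\iff x^*K_2(u)x\le0.
\end{equation}
Next let
\begin{equation}\label{eq:sigma}
\sigma_c(u):=\min_{x\in\bbS^N}\max_{i=1,2}x^*K_i(u)x
=\max_{0\le s\le1}\lambda_{\min}\big((1-s)K_1(u)+sK_2(u)\big).
\end{equation}
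The second equality is Yuan's lemma \cite{Yuan}; see also \cite{LSB}. It follows from the minimax theorem, because the numerical range of $K_1+\ii K_2$ is convex. The idea of fixing the value of one quotient and dualizing is due to \cite{NSX}.

An NEPv solution $x$ with $f(x)=c$ satisfies $\sigma_c(u)\ge0$ at the single point $u=\rho_1(x)$. Global optimality will require this for all $u\in(0,c)$. To make the condition finite, we locate the points where the sign of $\sigma_c$ can change.

Let $\Xi$ be the permutation matrix with $\Xi(x\otimes y)=y\otimes x$, and define
\begin{equation}\label{eq:L}
L(u):=K_1(u)\otimes K_2(u)-K_2(u)\otimes K_1(u)+\big(J(u)\otimes J(u)\big)(I+\Xi).
\end{equation}
This is a Hermitian matrix polynomial of order $N^2$ and degree at most two.

\begin{definition}\label{def:cell}
The \emph{breakpoints} at level $c$ are the eigenvalues of $K_1$, $K_2$, $J$, and $L$ that lie in $(0,c)$. There are at most $2N^2+3N$ of them. The open intervals into which they divide $(0,c)$ are the \emph{cells}.
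\end{definition}

The role of $L$ is to detect collisions of eigenvalues of $J^{-1}K_1$. Kronecker formulations of such double eigenvalue problems appear in \cite{JKM,MP,Ple}. We have to allow eigenvalues that are multiple for every $u$, and the next lemma does so. Let $\mathbb A=\ker(I+\Xi)$ be the space of antisymmetric tensors.

\begin{lemma}\label{lem:tensor}
Let $X\in\C^{N,N}$ and $\cD=X\otimes I-I\otimes X$.
\begin{enumerate}[(a)]
\item $\dim\ker(\cD+I+\Xi)=\dim(\mathbb A\cap\ker\cD^2)$.
\item $X$ is diagonalizable if and only if $\mathbb A\cap\ker\cD^2=\mathbb A\cap\ker\cD$. In that case this space has dimension $\sum_j\binom{m_j}{2}$, where the $m_j$ are the multiplicities of the distinct eigenvalues of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\cD\Xi=-\Xi\cD$, the map $\cD$ exchanges symmetric and antisymmetric tensors. For $v\in\mathbb A$ and symmetric $w$, the equation $(\cD+I+\Xi)(v+w)=0$ therefore splits into $\cD v+2w=0$ and $\cD w=0$. These say that $w=-\cD v/2$ and $\cD^2v=0$, which proves (a).

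If $X$ has an eigenbasis $e_i$ with eigenvalues $\mu_i$, then
\[
\cD(e_i\otimes e_j\mp e_j\otimes e_i)=(\mu_i-\mu_j)(e_i\otimes e_j\pm e_j\otimes e_i).
\]
Both spaces in (b) are then spanned by the tensors $e_i\otimes e_j-e_j\otimes e_i$ with $i<j$ and $\mu_i=\mu_j$. If $X$ is not diagonalizable, take a Jordan chain $Xe_1=\mu e_1$, $Xe_2=\mu e_2+e_1$. Then $v=e_1\otimes e_2-e_2\otimes e_1$ has $\cD v=-2e_1\otimes e_1\ne0$ and $\cD^2v=0$.
\end{proof}

\begin{lemma}\label{lem:sign}
On each cell, $\sigma_c$ is everywhere positive, everywhere zero, or everywhere negative.
\end{lemma}

\begin{proof}
The coefficient of $u$ in $J(u)$ is $D_1+D_2\succ0$. Hence $J(u)$ is invertible on the cells, and $J(u)\succ0$ for large real $u$. Where $J$ is invertible, put $X=J^{-1}K_1$ and form $\cD$ as in Lemma~\ref{lem:tensor}. Since $K_1\otimes K_2-K_2\otimes K_1=K_1\otimes J-J\otimes K_1$, we have
\[
(J\otimes J)^{-1}L=\cD+I+\Xi .
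\]

We first show that $X(u)$ is diagonalizable on the cells. The dimensions of $\mathbb A\cap\ker\cD(u)$ and $\mathbb A\cap\ker\cD(u)^2$ are nullities of rational matrix functions. Each takes its minimum at all but finitely many $u$. For large real $u$, the matrix $X(u)$ is diagonalizable because $J(u)\succ0$. So the two minima are the same number $\nu_0$. A point $u$ of a cell is not an eigenvalue of $L$, and Lemma~\ref{lem:tensor}(a) gives
\[
\nu_0\le\dim(\mathbb A\cap\ker\cD(u))\le\dim(\mathbb A\cap\ker\cD(u)^2)=\dim\ker L(u)=\nu_0 .
\]
By Lemma~\ref{lem:tensor}(b), $X(u)$ is diagonalizable and $\sum_j\binom{m_j}2=\nu_0$ throughout the cell.

Now let $u$ vary near a point of a cell. A splitting of an eigenvalue would decrease $\sum_j\binom{m_j}2$, so none occurs. The distinct eigenvalues $\mu_j(u)$ and their eigenspaces $V_j(u)$ thus vary continuously. The spectrum is symmetric about the real axis, so real eigenvalues stay real and nonreal ones stay nonreal. It suffices to show that the sign of $\sigma_c$ is locally constant. Note that $(1-s)K_1+sK_2=K_1+sJ$.

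Suppose that some $\mu_j$ is nonreal, with eigenvector $x$. From $x^*K_1x=\mu_jx^*Jx$ we get $x^*K_1x=x^*Jx=0$. If $K_1+sJ\succeq0$ for a real $s$, then $0=(K_1+sJ)x=(\mu_j+s)Jx$, which is impossible. So $\sigma_c<0$ near the given point.

Suppose that all $\mu_j$ are real. The spaces $V_j$ are mutually $J$-orthogonal. The restriction $J_j$ of the form $J$ to $V_j$ is therefore nondegenerate, and its inertia is locally constant. The matrix $K_1+sJ$ is congruent to $\bigoplus_j(\mu_j+s)J_j$. Whether it is positive definite, or positive semidefinite, for some $s\in[0,1]$ depends only on these inertias and on the ordering of the numbers $-\mu_j$, $0$, and $1$, ties included. The ranks of $K_1=JX$ and $K_2=J(X+I)$ are constant on the cell, so an eigenvalue equal to $0$ or $-1$ stays there. Hence the ordering is locally constant, and by \eqref{eq:sigma} so is the sign of $\sigma_c$.
\end{proof}

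\begin{theorem}\label{thm:global}
Assume \eqref{eq:ass}, let $c>0$, and let $u_1,\dots,u_\ell$, with $\ell\le 2N^2+3N+1$, be the midpoints of the cells at level $c$. Then $f_\star\ge c$ if and only if $f_0\ge c$ and there are $s_1,\dots,s_\ell\in[0,1]$ with
\begin{equation}\label{eq:cert}
(1-s_j)(G_1-u_jD_1)+s_j\big(G_2-(c-u_j)D_2\big)\succeq0,\qquad j=1,\dots,\ell .
\end{equation}
In particular, a vector $x\in\bbS^N$ with $0<f(x)<\infty$ is a global minimizer of \eqref{eq:srq} if and only if these conditions hold for $c=f(x)$.
\end{theorem}

\begin{proof}
By \eqref{eq:sigma}, a number $s_j$ as in \eqref{eq:cert} exists if and only if $\sigma_c(u_j)\ge0$. If $f_0<c$, then $f_\star<c$. If $\sigma_c(u_j)<0$, then some $x$ has $x^*K_i(u_j)x<0$ for $i=1,2$. This $x$ is regular, with $\rho_1(x)<u_j$ and $\rho_2(x)<c-u_j$, so again $f_\star<c$.

Conversely, suppose that $f(x)<c\le f_0$. Then $x$ is regular, so $x^*K_1(u)x<0$ and $x^*K_2(u)x<0$ for all $u$ in the nonempty interval $(\rho_1(x),\,c-\rho_2(x))$. This interval meets a cell. By Lemma~\ref{lem:sign}, $\sigma_c$ is negative at the midpoint of that cell.
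\end{proof}

\begin{example}
Take the system from the proof of Theorem~\ref{thm:local} with $\gamma=4$ and $\alpha^2=2$. The vector $x=(0,1)$ solves the NEPv, with $c=f(x)=4$. Here $K_1=\diag(2-u,-u)$, $K_2=\diag(u-4,4u)$, and $J=\diag(2u-6,5u)$. The breakpoints are $4/3$, $2$, and $3$, where $4/3$ comes from $L$. We find $\sigma_4>0$ on $(0,4/3)$ and $\sigma_4<0$ on $(4/3,4)$, so the test rejects $x$. Indeed $f_\star=2$.
\end{example}

\subsection{A Globally Convergent Iteration}
For $0<\theta<1$ let
\[
\psi(\theta):=\min_{x\in\bbS^N}\max\Big\{\frac{\rho_1(x)}{\theta},\frac{\rho_2(x)}{1-\theta}\Big\}\ \ge\ f_\star .
\]
By \eqref{eq:equiv}, $\psi(\theta)>c$ if and only if $\sigma_c(\theta c)>0$. With \eqref{eq:sigma} this gives
\begin{equation}\label{eq:psi}
\psi(\theta)=\sup_{0<s<1}\lambda_{\min}\big((1-s)G_1+sG_2,\ (1-s)\theta D_1+s(1-\theta)D_2\big).
\end{equation}
The function of $s$ on the right is quasiconcave, since each of its superlevel sets is described by a matrix inequality that is affine in $s$. So $\psi(\theta)$ is found by a scalar search over eigenvalue problems of order $N$.

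The following iteration is modeled on the level-set methods of \cite{Byers,BB}, which were combined with Kronecker products in \cite{Gu}. Start from $c_0=\min\{f_0,f(x_0)\}$, where $x_0$ is any regular vector, for instance an NEPv solution. For $k=0,1,\dots$, stop if $c_k=0$. Otherwise compute the midpoints $u_j$ of the cells at level $c_k$. Stop if $\sigma_{c_k}(u_j)\ge0$ for all $j$, and otherwise set
\begin{equation}\label{eq:iter}
c_{k+1}=\min\big\{\psi(u_j/c_k):\ \sigma_{c_k}(u_j)<0\big\}.
\end{equation}

\begin{theorem}\label{thm:iter}
Assume \eqref{eq:ass}. The numbers $c_k$ decrease and satisfy
\begin{equation}\label{eq:rate}
(1-2^{-k})\,c_k\le f_\star\le c_k .
\end{equation}
If the iteration stops at step $k$, then $c_k=f_\star$. In the setting of Lemma~\ref{lem:be}, it follows that $(1-2^{-k})\sqrt{c_k}\le\eta(\lambda;\Pi)\le\sqrt{c_k}$.
\end{theorem}

\begin{proof}
If $\sigma_{c_k}(u_j)<0$, then $\psi(u_j/c_k)<c_k$. Hence $f_\star\le c_{k+1}<c_k\le f_0$. The statement on stopping follows from Theorem~\ref{thm:global}.

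For $0<c\le f_0$ put $\Omega_c=\{\theta\in(0,1):\psi(\theta)<c\}$. Every $x$ with $f(x)<c$ is regular, so
\[
\Omega_c=\{\theta\in(0,1):\sigma_c(\theta c)<0\}.
\]
This set is open. By Lemma~\ref{lem:sign}, each of its components consists of consecutive cells and the breakpoints between them, all scaled by $1/c$. The set $\Omega_{c_{k+1}}$ lies in $\Omega_{c_k}$, and by \eqref{eq:iter} it contains none of the scaled midpoints. Removing these midpoints from a component of $\Omega_{c_k}$ leaves pieces of at most half its length. By induction, all components of $\Omega_{c_k}$ have length at most $2^{-k}$.

Finally, if $c_k>f_\star$ and $x_\star$ is a global minimizer, then $\Omega_{c_k}$ contains the interval
\[
\big(\rho_1(x_\star)/c_k,\ 1-\rho_2(x_\star)/c_k\big),
\]
of length $1-f_\star/c_k$. This proves \eqref{eq:rate}.
\end{proof}

\begin{remark}
Relative accuracy $\varepsilon$ takes at most $\lceil\log_2(1/\varepsilon)\rceil$ steps. A step needs the eigenvalues of $L$ and $O(N^2)$ scalar searches. By Lemma~\ref{lem:tensor}, $\det L\not\equiv0$ as soon as $J^{-1}K_1$ has distinct eigenvalues for one $u$. Methods for the singular case are given in \cite{HMP}.
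\end{remark}

\begin{remark}
For real data, Yuan's lemma gives \eqref{eq:sigma} with real vectors $x$. Theorems~\ref{thm:global} and~\ref{thm:iter} then hold over $\R^N$ with the same proofs. They cover the problem of \cite{Z13,NSX,WWX,WX}, whose numerators can be made semidefinite by adding multiples of the definite denominators.
\end{remark}

\subsection{The Set of Global Minimizers}

\begin{theorem}\label{thm:upper}
Under \eqref{eq:ass}, the set of global minimizers of $f$ on $\bbS^N$ has at most $2N^2+3N+2$ connected components.
\end{theorem}

\begin{proof}
If $f_\star=0$, the set is the unit sphere of $\ker(G_1+G_2)$, which is connected. Let $c=f_\star>0$, and consider the compact set
\[
\mathcal G=\{(x,u)\in\bbS^N\times[0,c]:\ x^*K_1(u)x\le0,\ x^*K_2(u)x\le0\}.
\]
By \eqref{eq:equiv}, its projection to $\bbS^N$ is the set of global minimizers. Its projection to $[0,c]$ is the closed set $U=\{u:\sigma_c(u)\le0\}$. By Lemma~\ref{lem:sign}, each component of $U$ contains $0$, $c$, or a breakpoint. So $U$ has at most $2N^2+3N+2$ components. Under a continuous surjection of compact metric spaces with connected fibers, connected sets have connected preimages. It therefore suffices to show that the fiber of $\mathcal G$ over each $u\in U$ is connected.

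A vector $x$ in this fiber has $\rho_1(x)=u$ and $\rho_2(x)=c-u$, because $f(x)\ge c$. So both forms $x^*K_ix$ vanish on the fiber, and $\sigma_c(u)=0$. Choose $s\in[0,1]$ with $K_1+sJ\succeq0$. The fiber is then the set of unit vectors $x\in\ker(K_1+sJ)$ with $x^*Jx=0$. It is invariant under multiplication by unimodular scalars. Given two linearly independent vectors $x,x'$ in it, rotate $x'$ so that $\re x^*Jx'=0$. The normalized segment from $x$ to $x'$ then stays in the fiber.
\end{proof}

\section{Rosenbrock Systems with Quadratically Many Minimizers}\label{sec:many}
We now show that the order $N^2$ is attained. The construction composes two relations of degree $O(N)$, each encoded by $O(N)$ variables. Compositions of this kind were used in \cite{GN} to produce plane curve singularities of quadratic order. Our construction involves several limits, so we begin with a property that survives them.

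\subsection{Families of Wells}
\begin{definition}\label{def:well}
Let $\cA=[-1,1]^M$, let $\mathcal X$ be a compact metric space, and let $I_1,\dots,I_M$ be disjoint open intervals. Continuous functions $F,p:\cA\times\mathcal X\to\R$ form a \emph{well system} if the following hold.
\begin{enumerate}[(W1)]
\item If $F(a,x)\le0$, then $p(a,x)\in I_j$ for some $j$ with $a_j<1$.
\item If $a_j=-1$, then some $x$ has $F(a,x)<0$ and $p(a,x)\in I_j$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:well}
For each well system there is $\delta>0$ with the following properties.
\begin{enumerate}[(a)]
\item If $F(a,x)\le\delta$, then $[p(a,x)-\delta,\,p(a,x)+\delta]\subset I_j$ for some $j$ with $a_j<1$. In (W2) one can achieve $F(a,x)<-\delta$.
\item For every $\tau\in(-\delta,\delta)^M$ there is $a\in\cA$ such that
\[
\min\{F(a,x):p(a,x)\in I_j\}=\tau_j,\qquad j=1,\dots,M.
\]
\end{enumerate}
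\end{lemma}

\begin{proof}
The pairs $(a,t)$ with $t\in I_j$ and $a_j<1$ for some $j$ form an open subset of $\cA\times\R$. If the first claim in (a) failed for all $\delta$, a convergent sequence of counterexamples would contradict (W1). The second claim holds because the conditions in (W2) are open and the faces of $\cA$ are compact.

For item (b), define $F_j=\min\{F,\delta\}$ where $p\in I_j$, and $F_j=\delta$ elsewhere. By (a), $F>\delta$ where $p$ is an endpoint of $I_j$, so $F_j$ is continuous. Hence $\phi_j(a)=\min_xF_j(a,x)-\tau_j$ is continuous. By (a) again, $\phi_j>0$ on the face $a_j=1$ and $\phi_j<0$ on the face $a_j=-1$. The Poincar\'e--Miranda theorem \cite{Kul} states that continuous functions $\phi_1,\dots,\phi_M$ with these signs have a common zero in $\cA$.
\end{proof}

\subsection{A Quartic Model}
\begin{lemma}\label{lem:model}
Let $\nu\ge6$, $m=\lfloor(\nu-2)/4\rfloor$, $k=\nu-2m-2$, and $M=km\ge2m^2$. There are Hermitian matrices $R,Y_1,Y_2\in\C^{\nu,\nu}$, continuous in $a\in\cA$ and with $0\prec R\prec I$, such that
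\begin{equation}\label{eq:model}
p(a,z)=z^*Rz,\qquad F(a,z)=-p(a,z)\,z^*Y_1z-\big(1-p(a,z)\big)\,z^*Y_2z
\end{equation}
form a well system on $\bbS^\nu$.
\end{lemma}

\begin{proof}
\emph{Step 1: a trigonometric polynomial with $M$ wells.}
Choose angles
\[
-\pi<\varphi_0<\omega_1<\varphi_1<\dots<\omega_M<\varphi_M<\pi .
\]
Choose $\delta_0>0$ such that, for every $j$, we have $1-\cos(\omega-\omega_j)>\delta_0$ on $[-\pi,\pi]\setminus(\varphi_{j-1},\varphi_j)$. Set
\[
T_a(\omega)=\prod_{j=1}^M\big(1-\cos(\omega-\omega_j)+\delta_0a_j\big).
\]
Let $\mathcal C$ be the compact set of all $(a,\omega)\in\cA\times[-\pi,\pi]$ for which no $j$ has both $\omega\in(\varphi_{j-1},\varphi_j)$ and $a_j<1$. Then
\begin{equation}\label{eq:T}
T_a(\omega)>0\ \text{ on }\mathcal C,\qquad T_a(\omega_j)<0\ \text{ if }a_j=-1 .
\end{equation}

\emph{Step 2: partial fractions.}
Put $\kappa_i(\omega)=i+1+\cos m\omega>0$ for $i=1,\dots,k$. Let $\mathcal T_l$ be the space of real trigonometric polynomials of degree at most $lm$. The product-to-sum formulas give $\mathcal T_{l+1}=\mathcal T_l+\cos(m\omega)\mathcal T_l$ for $l\ge1$. The $k$ products $\prod_{l\ne i}\kappa_l$ span the polynomials in $\cos m\omega$ of degree less than $k$. Therefore
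\[
\mathcal T_k=\sum_{i=1}^k\Big(\prod_{l\ne i}\kappa_l\Big)\mathcal T_1 .
\]
Since $T_a\in\mathcal T_k$, there are $e_i\in\mathcal T_1$ with $T_a/\prod_i\kappa_i=\sum_ie_i/\kappa_i$. We may take them linear in $T_a$, and hence continuous in $a$.

Fix $\beta$ so large that $\beta\kappa_i-e_i>0$ for all $i$, $a$, and $\omega$. By the Fej\'er--Riesz theorem, $\beta\kappa_i-e_i=|h_i(e^{\ii\omega})|^2$ for a unique polynomial $h_i(w)=\sum_{l=0}^mh_{il}w^l$ with $h_i(0)>0$ and no zeros in the closed unit disc. Its coefficients are bounded, and by Hurwitz's theorem limits of such factors are again such factors. Uniqueness thus shows that $h_i$ is continuous in $a$. We have obtained
\begin{equation}\label{eq:pf}
k\beta-\sum_{i=1}^k\frac{|h_i(e^{\ii\omega})|^2}{\kappa_i(\omega)}=\frac{T_a(\omega)}{\prod_i\kappa_i(\omega)} .
\end{equation}

\emph{Step 3: Hermitian forms of order $\nu$.}
Write $z=(v,v',\xi)\in\C^{m+1}\times\C^{m+1}\times\C^k=\C^\nu$, with $v$ and $v'$ indexed from $0$. For a real constant $y$, define
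\begin{align*}
Z(z)&=\|\xi\|^2-|v_0'|^2,\\
E_\omega(z)&=\sum_{l=0}^{m-1}\big(|v_{l+1}-e^{\ii\omega}v_l|^2+|v'_{l+1}-e^{\ii\omega}v'_l|^2\big),\\
q_a(z)&=k\beta|v_0|^2+2\re\sum_{i,l}\bar\xi_ih_{il}v_l+\sum_i(i+1)|\xi_i|^2+\re(\bar v_0'v_m')+yZ(z).
\end{align*}
If $E_\omega(z)=0$, then $v_l=e^{\ii l\omega}v_0$ and $v_l'=e^{\ii l\omega}v_0'$. Completing squares and using \eqref{eq:pf} gives, for such $z$,
\begin{equation}\label{eq:square}
q_a(z)=\frac{T_a(\omega)}{\prod_i\kappa_i}\,|v_0|^2
+\sum_i\kappa_i\Big|\xi_i+\frac{h_i(e^{\ii\omega})}{\kappa_i}v_0\Big|^2
+(y-\cos m\omega)Z(z).
\end{equation}
For $(a,\omega)\in\mathcal C$, the first two terms form a positive definite form in $(v_0,\xi)$. So $q_a(z)>0$ whenever $z\ne0$ and $E_\omega(z)=Z(z)=0$. We have $(a,\pi)\in\mathcal C$ for all $a$. Fixing $y$ slightly below $\cos m\pi$ therefore makes $q_a$ positive definite on the whole kernel of $E_\pi$, for all $a$.

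By compactness, we can now fix $\Lambda$ so large that $q_{a,\omega}:=q_a+\Lambda E_\omega$ has the first two of the following properties.
\begin{enumerate}[(i)]
\item $q_{a,\pi}$ is positive definite for all $a$.
\item $q_{a,\omega}(z)>0$ if $(a,\omega)\in\mathcal C$, $z\ne0$, and $Z(z)=0$.
\item If $a_j=-1$, then $q_{a,\omega_j}(z)<0$ for some $z$ with $Z(z)=0$.
\end{enumerate}
Property (iii) holds for every $\Lambda$. Take $z$ in the kernel of $E_{\omega_j}$ with $v_0=1$, $\xi_i=-h_i(e^{\ii\omega_j})/\kappa_i(\omega_j)$, and $v_0'=\|\xi\|$, and apply \eqref{eq:T} and \eqref{eq:square}.

\emph{Step 4: elimination of $\omega$.}
The form $q_{a,\omega}$ is affine in $(\cos\omega,\sin\omega)$. With $t=\tan(\omega/2)$ we can write
\[
(1+t^2)\,q_{a,\omega}(z)=z^*Q(t)z,\qquad Q(t)=t^2Q_2-2tQ_1+Q_0,
\]
where $Q_2$ is the matrix of $q_{a,\pi}$. By (i), we may substitute $Q_2^{-1/2}z$ for $z$, continuously in $a$, and assume $Q_2=I$. Let $Z$ now denote the matrix of the transformed form $Z(z)$, and let $I_j=(\tan(\varphi_{j-1}/2),\tan(\varphi_j/2))$. For $\mu>0$ and $z\in\bbS^\nu$ put
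\[
\tilde p=z^*(Q_1+\mu Z)z,\qquad F=z^*Q_0z-\tilde p\cdot z^*(Q_1-\mu Z)z=z^*Q(\tilde p)z .
\]
We claim that $(F,\tilde p)$ is a well system for large $\mu$.

If $F\le0$, then $\tilde p$ is bounded independently of $\mu$, $a$, and $z$, because $Q(t)\succ0$ for large $|t|$. Hence $z^*Zz=(\tilde p-z^*Q_1z)/\mu=O(1/\mu)$. If (W1) failed along a sequence $\mu\to\infty$, a limit point $(a,z,t)$ would satisfy $z^*Zz=0$, $z^*Q(t)z\le0$, and $(a,2\arctan t)\in\mathcal C$. This contradicts (ii).

For (W2), take a unit vector $z$ from (iii). The monic quadratic $t\mapsto z^*Q(t)z$ is negative at a point of $I_j$. By (ii), it is positive at both endpoints of $I_j$. So its minimum is negative, and it is attained in $I_j$, at $t=z^*Q_1z=\tilde p$. This proves the claim.

Fix such a $\mu$ and a number $\chi>\max_a\|Q_1+\mu Z\|$, and set
\[
R=\frac{Q_1+\mu Z+\chi I}{2\chi},\qquad Y_1=-Q_0+\chi(Q_1-\mu Z),\qquad Y_2=-Q_0-\chi(Q_1-\mu Z).
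\]
Then $F$ has the form \eqref{eq:model} with $p=(\tilde p+\chi)/(2\chi)$. We rescale the intervals $I_j$ in the same way.
\end{proof}

\subsection{Realization by Rosenbrock Systems}
\begin{theorem}\label{thm:lower}
Let $\lambda\in\C$, $d\ge0$, and a pattern $\Pi$ from \eqref{eq:seven} be given. Suppose that $\nu=\min\{r,n\}\ge6$, and let $M\ge2\lfloor(\nu-2)/4\rfloor^2$ be as in Lemma~\ref{lem:model}. Let $f$ be defined by \eqref{eq:srq} and \eqref{eq:GD}.
\begin{enumerate}[(a)]
\item There is a system \eqref{eq:S} with $\eta(\lambda;\Pi)=1$ for which the set of global minimizers of $f$ has at least $M$ connected components.
\item There is a system \eqref{eq:S} with $\eta(\lambda;\Pi)=1$ for which $f$ has $M$ regular local minimizers with pairwise distinct values. Each of them solves the NEPv and gives a local minimizer of the JNR minimization of \cite{LPSB}.
\end{enumerate}
\end{theorem}

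\begin{proof}
Every matrix of order $r+n$ equals $S(\lambda)$ for a suitable choice of $A$, $B$, $C$, and $A_0$. So it suffices to construct $S(\lambda)$. Take $R,Y_1,Y_2,F,p$ from Lemma~\ref{lem:model}. Since $\det W\ne0$, the row sums $w_i=w_{i1}+w_{i2}$ are positive, and there are Hermitian matrices $X_1,X_2$, continuous in $a$, with
\[
2(w_{i1}X_1+w_{i2}X_2)=w_iY_i,\qquad i=1,2 .
\]
First let $r=n=\nu$. For $z,\zeta\in\C^\nu$ and small $\varepsilon>0$, define
\begin{equation}\label{eq:xy}
\begin{aligned}
x_1&=(I+\varepsilon X_1)z+\varepsilon\zeta,&\qquad y_1&=\sqrt{w_1}\,\big(R^{1/2}z+(I-R)^{1/2}\zeta\big),\\
x_2&=(I+\varepsilon X_2)z-\varepsilon\zeta,& y_2&=\sqrt{w_2}\,\big((I-R)^{1/2}z-R^{1/2}\zeta\big).
\end{aligned}
\end{equation}
If $r<n$, enlarge $\zeta$ by a vector $\zeta'\in\C^{n-r}$, and append $\varepsilon\zeta'$ to $x_2$ and $\sqrt{w_2}\,\zeta'$ to $y_2$. If $r>n$, do the same with $x_1$, $y_1$, and $w_1$. The map $(z,\zeta)\mapsto x=(x_1,x_2)$ is invertible for small $\varepsilon$, since the sum of the two left-hand formulas in \eqref{eq:xy} determines $z$. The map $(z,\zeta)\mapsto(y_1/\sqrt{w_1},y_2/\sqrt{w_2})$ is unitary. Let $S(\lambda)$ be the invertible matrix that sends $x$ to $(y_1,y_2)$.

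As $f$ is homogeneous, we may normalize $\|z\|^2+\|\zeta\|^2=1$. Then $\rho_i=g_i/b_i$, where $g_i=\|y_i\|^2/w_i$ and $b_i=x^*D_ix/w_i$. Uniformly in $a$,
\begin{equation}\label{eq:gb}
g_1+g_2=1,\qquad g_1=z^*Rz+O(\|\zeta\|),\qquad
b_i=1-\|\zeta\|^2+\varepsilon z^*Y_iz+O(\varepsilon\|\zeta\|+\varepsilon^2).
\end{equation}
In particular $f\ge1/\max_ib_i$. For small $\varepsilon$, it follows that $f\ge3/2$ outside the compact set $\mathcal X=\{\|\zeta\|^2\le1/2\}$, and that all points of $\mathcal X$ are regular. It also follows that $f\le1$ implies $\|\zeta\|^2=O(\varepsilon)$. Whenever $\|\zeta\|^2=O(\varepsilon)$, \eqref{eq:gb} gives, with $\hat z=z/\|z\|$,
\begin{equation}\label{eq:exp}
\frac{f-1}{\varepsilon}=\frac{\|\zeta\|^2}{\varepsilon}+F(a,\hat z)+O(\sqrt\varepsilon),
\qquad \rho_1=p(a,\hat z)+O(\sqrt\varepsilon).
\end{equation}

We claim that $\big((f-1)/\varepsilon,\ \rho_1\big)$ is a well system on $\mathcal X$ for small $\varepsilon$. Let $\delta$ be the constant of Lemma~\ref{lem:well} for $(F,p)$. If $f\le1$, then \eqref{eq:exp} gives $F(a,\hat z)\le\delta$ and $|\rho_1-p(a,\hat z)|\le\delta$. So (W1) follows from Lemma~\ref{lem:well}(a). For (W2), take $\zeta=0$ and a vector $z$ with $F(a,z)<-\delta$ and $p(a,z)\in I_j$, and use \eqref{eq:exp} and Lemma~\ref{lem:well}(a) again.

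Fix such an $\varepsilon$, and apply Lemma~\ref{lem:well} to the new well system. For all sufficiently small $\tau_1,\dots,\tau_M\ge0$, we obtain a Rosenbrock system with
\[
\min\{f(x):\rho_1(x)\in I_j\}=1+\tau_j,\qquad j=1,\dots,M,
\]
and with $f(x)>1+\max_j\tau_j$ whenever $\rho_1(x)\notin\bigcup_jI_j$. These minima are attained only at regular vectors.

For item (a), take $\tau=0$. Then $f_\star=1$. On the set of global minimizers, $\rho_1$ is continuous, takes values only in $\bigcup_jI_j$, and takes a value in each $I_j$. So this set has at least $M$ components.

For item (b), take $\tau_1=0$ and the $\tau_j$ distinct. The condition $\rho_1(x)\in I_j$ is open near a regular vector, so each of the $M$ minimizers is a local minimizer of $f$. It solves the NEPv by Theorem~\ref{thm:local}(a). Near a regular point, $\rho_1$ and $f$ are continuous functions of $(x^*G_1x,\,x^*G_2x,\,\|x_2\|^2)$ for $x\in\bbS^{r+n}$. So the same openness gives local minimality over the JNR.
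\end{proof}

\begin{corollary}
Fix $\lambda$, $d$, and a pattern from \eqref{eq:seven}. Among Rosenbrock systems of order $N$, the largest number of connected components of the set of global minimizers lies between $N^2/32-O(N)$ and $2N^2+3N+2$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:upper} with Theorem~\ref{thm:lower}(a) for $r=\lfloor N/2\rfloor$.
\end{proof}

\begin{remark}
For the system in Theorem~\ref{thm:lower}(a), the set $\{u\in[0,1]:\sigma_1(u)\le0\}$ has at least $M$ components. Any matrix polynomial whose eigenvalues include the boundary points of this set must have (degree)$\times$(order) $=\Omega(N^2)$ when $r=n$. In this sense the size of $L$ in \eqref{eq:L} is optimal up to a constant factor.
\end{remark}

\section{Concluding Remarks}\label{sec:end}
Global optimality in the SRQ2 minimization, and with it the value of each backward error in \eqref{eq:seven}, can be certified by one quadratic eigenvalue problem of order $N^2$ together with computations of order $N$. The NEPv alone cannot do this, and the quadratic size of the certificate matches the possible number of minimizers.

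Our statements concern exact arithmetic, and we report no numerical experiments. A dense solver for $L$ costs $O(N^6)$ operations, so the test is suited to certifying NEPv solutions of moderate order. We have not determined the best constant in the count $\Theta(N^2)$, nor the right order when $r$ and $n$ are very different. Theorem~\ref{thm:upper} concerns global minimizers, and we do not know whether the number of local minimum values can grow faster than $N^2$.

\end{document}
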